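\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage{amssymb,hyperref}
\usepackage[a4paper]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathcal Z}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\N}{\mathcal N}
\newcommand{\eps}{\epsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\HS}{\mathrm{HS}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{defini}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title[Density for spectral windows]{The density problem for spectral windows on compact manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how sampling and interpolation points can be distributed for the space spanned by the Laplace eigenfunctions with frequency in an interval. If the length $W$ of the interval tends to infinity, Landau's conditions hold at scale $1/W$. If it stays bounded, as for the spherical harmonics of one degree, there is no Nyquist density. Its place is taken by a marriage condition between points and geodesics, which is necessary and, up to weak-$*$ approximation, sufficient. As an application, we show that Fekete points equidistribute for all continuous weights in the first case but not in the second.
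\end{abstract}

\maketitle

\section*{Introduction}

Let $M$ be a closed connected Riemannian manifold of dimension $m\ge2$, with normalized volume $\sigma$. Fix a real orthonormal basis $e_j$ of $L^2(\sigma)$ with $\Delta e_j=-\lambda_j^2e_j$, $\lambda_j\geq0$. To a sequence of intervals, or \emph{windows}, $I_n=[a_n,b_n]\subset[0,\infty)$ we attach
\[
E_n=\operatorname{span}\{e_j:\lambda_j\in I_n\},\qquad N_n=\dim E_n,\qquad W_n=b_n-a_n .
\]
The density problem asks how finite sets $Z_n\subset M$ can be distributed if they interpolate $E_n$ stably, or sample it stably (a Marcinkiewicz--Zygmund, or M-Z, family).

For $I_n=[0,n]$ the answer is the analogue of Landau's theorem \cite{La}. It is due to Marzo \cite{Ma} on the sphere and to Ortega-Cerd\`a and Pridhnani \cite{OP} in general. Further extensions, such as \cite{FGHKR,GK}, also concern spaces with a localized reproducing kernel. For a short window the kernel is spread over the whole manifold. Observation of eigenfunctions from sets and measures has been studied, see \cite{WXZ}, and it is known that solutions of the Helmholtz equation benefit from extra samples on the boundary \cite{CCD}. But we know of no density theorem for short windows, even for the spherical harmonics of one degree.

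In this paper we solve the problem in two regimes. We describe $Z_n$ by the measure $\mu_n=N_n^{-1}\sum_{z\in Z_n}\delta_z$. A \emph{limit distribution} is a weak-$*$ limit of a subsequence of $\mu_n$. A finite positive measure $\mu$ is \emph{attainable} by a class of families if, for every weak-$*$ neighbourhood of $\mu$, some family of the class has $\mu_n$ in that neighbourhood for all large $n$.

The windows are \emph{wide} if $W_n\to\infty$. Then the classical picture survives on balls of radius $R/W_n$, and we use these balls to define the densities $D^\pm$ (Definition \ref{dens}).

\begin{thm}\label{wide}
Assume that the windows are wide. Every M-Z family has $D^-\ge1$, and its limit distributions satisfy $\mu\ge\sigma$. Every interpolating family has $D^+\le1$, and its limit distributions satisfy $\mu\le\sigma$. Conversely, every $\mu\geq\sigma$ is attainable by M-Z families and every $\mu\le\sigma$ by interpolating families. In particular the constant $1$ is optimal.
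\end{thm}

The windows are \emph{thin} if $W_n$ is bounded and two mild counting conditions hold (Definition \ref{thindef}). Thin windows exist on every manifold. They include the eigenspaces of the sphere, and all windows of fixed length when the closed geodesics have measure zero. They determine a probability measure $\nu$ on the unit cosphere bundle $S^*M$, which is the Liouville measure in these two examples. Let $\gamma_\zeta:\R\to M$ be the geodesic with initial datum $\zeta\in S^*M$, and for $U\subset M$ open put
\[
r(U)=\nu\{\zeta:\ \gamma_\zeta(\R)\cap U\ne\emptyset\}.
\]
Our main result is the following.

\begin{thm}\label{thin}
Assume that the windows are thin. Every limit distribution of an interpolating family satisfies
\begin{equation}\label{I}
\mu(U)\le r(U)\quad\text{for all open }U\subset M,\tag{I}
\end{equation}
and every limit distribution of an M-Z family satisfies
\begin{equation}\label{S}
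\mu(M\setminus U)\ge 1-r(U)\quad\text{for all open }U\subset M.\tag{S}
\end{equation}
Conversely, every $\mu$ satisfying \eqref{I} is attainable by interpolating families, and every $\mu$ satisfying \eqref{S} is attainable by M-Z families.
\end{thm}

Both conditions are weak-$*$ closed, so the theorem identifies the closure of the set of limit distributions. Condition \eqref{I} is Hall's marriage condition, in the form familiar from random sets \cite{Ar}: a region can hold only as many nodes as there are geodesics crossing it. For the harmonics of one degree on $\mathbb S^2$, the capacity of a small cap is thus proportional to its perimeter and not to its area. In negative curvature every probability measure satisfies both conditions.

The last section treats Fekete points. Their equidistribution for $I_n=[0,n]$ was proved in \cite{MO} on the sphere, and in \cite{OP} on manifolds with a multiplicative property. We call a family \emph{quasi-Fekete} if its Gram determinant is maximal up to a factor $e^{O(N_n)}$. This includes the Fekete points for any continuous weight. Let $\B$ be the set of probability measures satisfying \eqref{I}, and let
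\[
h(\varphi)=\int_{S^*M}\sup_{t\in\R}\varphi(\gamma_\zeta(t))\,d\nu(\zeta),\qquad \varphi\in C(M).
\]

\begin{thm}\label{fek}
For wide windows, $\mu_n\to\sigma$ for every quasi-Fekete family. For thin windows, the limit distributions of quasi-Fekete families lie in $\B$, and every element of $\B$ is attainable by such families. Moreover, if $\mu^s$ is a limit distribution of Fekete points with weight $s\varphi$, then $\int\varphi\,d\mu^s\to h(\varphi)$ as $s\to\infty$. Hence there are smooth weights whose Fekete points do not equidistribute.
\end{thm}

We do not determine which element of $\B$ is selected by the unweighted Fekete points of a thin window.

For necessity we count eigenvalues of concentration operators, as Landau did. The use of smooth spectral multipliers with localized kernels in that argument is due to \cite{OP}. For thin windows these eigenvalues no longer cluster at $0$ and $1$, and we count instead those which are not close to $0$. The count comes from propagation along geodesics, as in control theory \cite{BLR}. For sufficiency we tilt the volume by a weight and run a determinantal sampling algorithm under a spectral barrier.

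We write $X\lesssim Y$ if $X\le CY$ with $C$ independent of $n$ and of the points involved, and $X\simeq Y$ if also $Y\lesssim X$. Geodesic balls are denoted by $B(\xi,\rho)$. All statements are meant for large $n$, and we often drop this index.

\section{Kernels associated to a window}

Let $P$ be the orthogonal projection onto $E=E_n$, and let
\[
K(x,y)=k_x(y)=\sum_{\lambda_j\in I_n}e_j(x)e_j(y)
\]
be the reproducing kernel. H\"ormander's estimate \cite{Ho} says that, uniformly in $x$,
\begin{equation}\label{weyl}
\sum_{\lambda_j\le\lambda}e_j(x)^2=c\lambda^m+O((1+\lambda)^{m-1}),\qquad
\sum_{\lambda\le\lambda_j\le\lambda+1}e_j(x)^2\lesssim(1+\lambda)^{m-1}.
\end{equation}
For wide windows it gives $N\simeq b^{m-1}W$ and $K(x,x)/N\to1$ uniformly. Thin windows satisfy $N\gtrsim a^{m-1}$ by definition. So in both cases
\begin{equation}\label{diag}
K(x,x)\le C_0N .
\end{equation}

Put $\Lambda=\sqrt{-\Delta}$. If $\rho$ is an even Schwartz function with $\widehat\rho$ supported in $(-\delta,\delta)$, finite propagation speed shows that the kernel of $\rho(\Lambda)$ vanishes for $d(x,y)\ge\delta$, see \cite{So}. This gives a substitute for the decay of $K$ in each regime.

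\begin{lemma}\label{locwide}
Let the windows be wide and $0<\eps<1/2$. There are $u_x\in E$ with $u_x(y)=u_y(x)$ such that
\[
\|k_x-u_x\|^2\le C\eps N,\qquad
\int_{d(x,y)\ge s/W}u_x(y)^2\,d\sigma(y)\le C_\eps Ns^{-2m}\quad(s\ge1),
\]
where $C$ does not depend on $\eps$.
\end{lemma}

\begin{proof}
Take $\theta\in C_c^\infty(0,1)$ with $0\le\theta\le1$ and $\theta=1$ on $[\eps,1-\eps]$. Let $u_x(y)$ be the kernel of $\theta((\Lambda-a)/W)$. The first bound follows from \eqref{weyl}.

Cutting off $\widehat\theta$ smoothly, write $\theta=\theta_1+\theta_2$ with $\widehat\theta_1$ supported in $(-s,s)$ and $|\theta_2(t)|\le C_\eps s^{-m}(1+|t|)^{-m}$. For $\lambda\ge0$ we have
\[
\theta((\lambda-a)/W)=\sum_\pm\theta((\pm\lambda-a)/W).
\]
The part coming from $\theta_1$ has a kernel vanishing for $d(x,y)\ge s/W$. By \eqref{weyl}, the kernel of the other part has squared $L^2$ norm in $y$ at most
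\[
C_\eps s^{-2m}\sum_{k\ge0}(1+k)^{m-1}(1+|k-a|/W)^{-2m}\le C_\eps' s^{-2m}b^{m-1}W.\qedhere
\]
\end{proof}

\begin{lemma}\label{locthin}
Let the windows be thin and $\eps,\delta>0$. For each $x$ there is $w_x\in L^2$, supported in $B(x,\delta)$, with $\|w_x\|^2\le C_{\eps,\delta}N$ and $\|k_x-Pw_x\|^2\le\eps N$.
\end{lemma}

\begin{proof}
Let $W^*=\sup W_n$. Choose a real Schwartz function with Fourier transform supported in $(-\delta,\delta)$ and without zeros on $[0,W^*]$. Multiplying it by a polynomial, we obtain a function $\theta$ of the same kind that is as close to $1$ on $[0,W^*]$ as we please. Let $w_x$ be the kernel of $\theta(\Lambda-a)+\theta(-\Lambda-a)$ at $x$. Then $\|w_x\|^2\le C_\theta a^{m-1}$ by \eqref{weyl}. The multiplier is close to $1$ on $I_n$, so the last bound follows from \eqref{diag}.
\end{proof}

\section{Definitions and notation}

A \emph{family} $\Z=\{Z_n\}$ is a sequence of finite lists of points of $M$. The Gram matrix of a list $Z$ is $G(Z)=\big(K(z,w)/N\big)_{z,w\in Z}$.

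\begin{defini}
A family is \textbf{M-Z} if there are $A,A'>0$, independent of $n$, with
\[
A\|f\|^2\le\frac1N\sum_{z\in Z_n}f(z)^2\le A'\|f\|^2,\qquad f\in E_n.
\]
It is \textbf{interpolating} if there are such constants with $A\le G(Z_n)\le A'$.
\end{defini}

The two upper bounds are equivalent, and we call them the Bessel bound. The inequality $G(Z)\ge A$ says that any data $(c_z)$ are the values on $Z$ of some $f\in E$ with $A\|f\|^2\le N^{-1}\sum c_z^2$.

We need some standard facts on classical pseudodifferential operators of order $0$, see \cite{Ho4,So}. They act on the complexification of $L^2$. Let $\Phi^t$ be the geodesic flow and $X$ its generator. Every real $\alpha\in C^\infty(S^*M)$ is the principal symbol of a self-adjoint operator $\A$ of order $0$. The operators $i[\Lambda,\A]$ and $e^{it\Lambda}\A e^{-it\Lambda}$ have order $0$ and symbols $X\alpha$ and $\alpha\circ\Phi^t$. The essential norm of an operator of order $0$ is the supremum of the modulus of its symbol. Thus, if $a_n\to\infty$,
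\begin{equation}\label{ess}
\limsup_n\|\A P_n\|\le\sup|\alpha|.
\end{equation}
Finally, let $\Pi_n$ be orthogonal projections onto subspaces of $E_n$. Along a subsequence there is a positive measure $\omega$ on $S^*M$ with $N_n^{-1}\tr(\Pi_n\A)\to\int\alpha\,d\omega$ for all $\A$. We call it the microlocal limit of $\Pi_n$.

\begin{defini}\label{thindef}
The windows are \textbf{thin} if $a_n\to\infty$, $\sup W_n<\infty$, and
\begin{itemize}
\item[(T1)] $N_n\gtrsim a_n^{m-1}$;
\item[(T2)] $\ell(\delta):=\limsup_nN_n^{-1}\#\{j:0<\dist(\lambda_j,I_n)\le\delta\}$ tends to $0$ with $\delta$.
\end{itemize}
Passing to a subsequence, we assume that $P_n$ has a microlocal limit, denoted by $\nu$.
\end{defini}

Condition (T2) prevents an endpoint from splitting a tight cluster of eigenvalues. It is not used in the construction of families. For wide windows we set $r(U)=\sigma(U)$ and $\B=\{\sigma\}$. Then \eqref{I} and \eqref{S} read $\mu\le\sigma$ and $\mu\ge\sigma$.

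For a bounded function $\varphi$, let $T(\varphi)$ be the operator $f\mapsto P(\varphi f)$ on $E$. For continuous $\varphi$ we put
\[
\F_n(\varphi)=\frac1N\log\det T(e^\varphi),\qquad
\kappa_\varphi(\psi)=\frac1N\tr\big(T(e^\varphi)^{-1}T(\psi e^\varphi)\big).
\]
Then $\kappa_\varphi(\psi)$ is the derivative of $\F_n$ at $\varphi$ in the direction $\psi$.

\section{Interpolating and M-Z families}

The constructions of this section use only \eqref{diag} and $N\to\infty$. They rest on three known results.

\begin{lemma}[{\cite[Theorem 2]{SS}}]\label{SS}
Let $\Pi$ be an orthogonal projection of rank $k$ on $\R^q$ and $0<\eta<1$. There is a set $J$ of at least $k-2\eta q-1$ coordinates such that $\|\Pi c\|^2\ge\eta^3\|c\|^2$ for all $c$ supported on $J$.
\end{lemma}

Indeed, the cited theorem gives $\lfloor(1-\eta)^2k\rfloor$ coordinates and the bound $\eta^2k/q$. If $k\le2\eta q$ we take $J=\emptyset$.

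\begin{lemma}[{\cite[Theorem 1.1]{LT}}]\label{LT}
Under \eqref{diag} there is an M-Z family $Y_n$ with $\#Y_n\lesssim N_n$.
\end{lemma}

\begin{lemma}[{\cite[Lemmas 3.3 and 3.5]{BSS}}]\label{BSS}
Let $v_x\in E$ satisfy $\int v_x\otimes v_x\,d\sigma(x)=N^{-1}\mathrm{Id}$, and let $\eta>0$. Call a symmetric operator $S$ \emph{$j$-controlled} if
\[
S<t_j:=(1+j/N)/\eta\qquad\text{and}\qquad \tr(t_j-S)^{-1}\le\eta N.
\]
Then $0$ is $0$-controlled. If $S$ is $j$-controlled, then $S+v_x\otimes v_x$ is $(j+1)$-controlled for all $x$ outside a set of $\sigma$-measure at most $2\eta$.
\end{lemma}

\begin{proof}
By \cite[Lemma 3.3]{BSS}, it suffices that
\[
\frac{\|(t_{j+1}-S)^{-1}v_x\|^2}{\tr(t_j-S)^{-1}-\tr(t_{j+1}-S)^{-1}}+\langle(t_{j+1}-S)^{-1}v_x,v_x\rangle\le1.
\]
The mean of the left side is at most $N^{-1}\big((t_{j+1}-t_j)^{-1}+\eta N\big)=2\eta$. Apply Markov's inequality.
\end{proof}

\subsection{Interpolating families}

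\begin{lemma}\label{delete}
Suppose that $\#Z_n\le N$ and $\det G(Z_n)\ge e^{-CN}$. For each $\delta>0$ one can delete at most $\delta N$ points so that the remaining list has $G\ge A$, with $A>0$ independent of $n$.
\end{lemma}

\begin{proof}
Let $k$ be the number of eigenvalues of $G(Z_n)$ below $\tau<1$. Then
\[
-CN\le\log\det G(Z_n)\le k\log\tau+\tr G(Z_n)\le k\log\tau+C_0N.
\]
So $k\le\delta N/3$ for a suitable $\tau$. Apply Lemma \ref{SS}, with $\eta=\delta/6$, to the spectral projection of $G(Z_n)$ for $[\tau,\infty)$. The points of $J$ have $G\ge\tau\eta^3$.
\end{proof}

\subsection{Marcinkiewicz--Zygmund families}

\begin{lemma}\label{add}
An interpolating family with $\#Z_n\ge(1-\delta)N$ becomes M-Z after adding at most $3\delta N$ points.
\end{lemma}

\begin{proof}
The space $H$ of functions of $E$ vanishing on $Z$ has dimension at most $\delta N$. Take $Y$ from Lemma \ref{LT}, and let $\Pi$ project $\R^Y$ onto the orthogonal complement of $H|_Y$. Apply Lemma \ref{SS} with $\eta$ independent of $n$ and $2\eta\,\#Y\le\delta N$. The set $Y'=Y\setminus J$ has at most $3\delta N$ points.

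If $f\in H$, then $\Pi(f|_Y)=0$, and hence $\eta^3\sum_Jf^2\le\sum_{Y'}f^2$. Therefore $\|f\|^2\lesssim N^{-1}\sum_{Y'}f^2$ on $H$. A general $f\in E$ is $f_1+f_2$ with $f_1\perp H$ and $f_2\in H$. We have $A\|f_1\|^2\le N^{-1}\sum_Zf^2$ and, by the Bessel bound for $Y$,
\[
\|f_2\|^2\lesssim\frac1N\sum_{Y'}f_2^2\lesssim\frac1N\sum_{Y'}f^2+\|f_1\|^2.
\]
So $Z\cup Y'$ satisfies the lower bound. The upper bound is inherited from $Z$ and $Y$.
\end{proof}

\subsection{Points with a prescribed distribution}

The next proof combines Lemma \ref{BSS} with the sequential algorithm for determinantal processes \cite{HKPV}.

\begin{prop}\label{select}
Let $0<\eps<1/4$. Let $\psi_1,\dots,\psi_p$ be continuous with $|\psi_i|\le1$, and let $\varphi=\varphi_n$ be continuous with $|\varphi|\le C_1$. There is a Bessel family with $q=\lceil(1-\eps)N\rceil$ points such that, for some $C$ independent of $n$,
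\[
\det G(Z_n)\ge e^{-CN},\qquad\Big|\int\psi_i\,d\mu_n-\kappa_\varphi(\psi_i)\Big|\le10\eps\quad(1\le i\le p).
\]
\end{prop}

\begin{proof}
Put $v_x=N^{-1/2}e^{\varphi(x)/2}\,T(e^\varphi)^{-1/2}k_x$ and $M_\psi=N\int\psi(x)\,v_x\otimes v_x\,d\sigma(x)$. Then
\[
M_1=\mathrm{Id},\qquad\|M_{\psi_i}\|\le1,\qquad\tr M_\psi=N\kappa_\varphi(\psi),\qquad\|v_x\|^2\le C_2:=e^{2C_1}C_0.
\]
Take $\eta=\eps^2/(2C_2)$ in Lemma \ref{BSS}. Suppose that $z_1,\dots,z_j$ have been chosen, $j<q$, with the $v_{z_l}$ independent and $S_j=\sum_{l\le j}v_{z_l}\otimes v_{z_l}$ $j$-controlled. Let $Q_j$ project onto the orthogonal complement of these vectors. The probability measure
\[
d\pi_j(x)=\frac N{N-j}\|Q_jv_x\|^2\,d\sigma(x)
\]
has density at most $C_2/\eps$. Call $x$ good if $S_j+v_x\otimes v_x$ is $(j+1)$-controlled and $\|Q_jv_x\|\ge\eps$. Each requirement fails with $\pi_j$-probability at most $\eps$. We draw $z_{j+1}$ from $\pi_j$ conditioned on being good.

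After $q$ steps the Gram matrix of the $v_{z_l}$ has norm at most $2/\eta$ and determinant at least $\eps^{2q}$. Its ordered eigenvalues differ from those of $G(Z_n)$ by factors at most $e^{2C_1}$. This gives the Bessel and determinant bounds.

For $\psi=\psi_i$ consider
\[
Y_j=\sum_{l\le j}\psi(z_l)+\tr(Q_jM_\psi),\qquad Y_0=N\kappa_\varphi(\psi).
\]
If $z_{j+1}=x$, then
\[
Y_{j+1}-Y_j=\psi(x)-\frac{\langle M_\psi Q_jv_x,Q_jv_x\rangle}{\|Q_jv_x\|^2}.
\]
Both terms are bounded by $1$, and both have $\pi_j$-mean $\tr(Q_jM_\psi)/(N-j)$. After conditioning, the mean increment therefore has modulus at most $4\eps/(1-2\eps)\le8\eps$. The martingale part of $Y_q-Y_0$ has variance at most $4N$. By Chebyshev's inequality, with positive probability $|Y_q-Y_0|\le9\eps N$ for all $i$. Finally, $|\tr(Q_qM_\psi)|\le N-q\le\eps N$.
\end{proof}

\section{Density conditions}

\begin{defini}\label{dens}
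For wide windows the \textbf{upper and lower densities} of a family are
\begin{align*}
D^+&=\limsup_{R\to\infty}\limsup_{n\to\infty}\sup_{\xi\in M}\frac{\mu_n(B(\xi,R/W_n))}{\sigma(B(\xi,R/W_n))},\\
D^-&=\liminf_{R\to\infty}\liminf_{n\to\infty}\inf_{\xi\in M}\frac{\mu_n(B(\xi,R/W_n))}{\sigma(B(\xi,R/W_n))}.
\end{align*}
\end{defini}

\begin{remark}\label{average}
Every limit distribution satisfies $D^-\sigma\le\mu\le D^+\sigma$. To see this, integrate the quotient above against a continuous $\varphi(\xi)\ge0$. By Fubini's theorem the result differs from $\int\varphi\,d\mu_n$ by a term tending to $0$, since $\sigma(B(\xi,\rho))\sim c'\rho^m$ uniformly in $\xi$.
\end{remark}

\subsection{The concentration operator}

The concentration operator of a set $U$ is $T(U)=T(1_U)$. Let $F(U,\tau)$ be the span of its eigenvectors with eigenvalue greater than $\tau$, and let $\N_n(U,\tau)=\dim F(U,\tau)$. We write $P_F$ for the projection onto a subspace $F$. Dimensions are compared with numbers of points by the following trace inequalities, of a type used in \cite{NO}.

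\begin{lemma}\label{count}
Let $Z'\subset Z$ and let $F$ be a subspace of $E$.
\begin{itemize}
\item[(a)] If $G(Z)\ge A$, then $A(\#Z'-\dim F)\le N^{-1}\sum_{z\in Z'}\dist(k_z,F)^2$.
\item[(b)] If $Z$ has lower M-Z bound $A$, then $A(\dim F-\#Z')\le N^{-1}\sum_{z\in Z\setminus Z'}\|P_Fk_z\|^2$.
\end{itemize}
\end{lemma}

\begin{proof}
In (a), let $Lc=N^{-1/2}\sum_{Z'}c_zk_z$. The right side is $\|(1-P_F)L\|_{\HS}^2$. The kernel of $P_FL$ has dimension at least $\#Z'-\dim F$, and there $\|(1-P_F)Lc\|^2\ge A\|c\|^2$. In (b), sum the lower bound over an orthonormal basis of $\{f\in F:f|_{Z'}=0\}$.
\end{proof}

\subsection{Proof of the main results}

We first state two eigenvalue counts and two technical lemmas. They are proved in Sections \ref{traces} and \ref{technical}.

For wide windows let $B$, $B^-$ and $B^+$ be the balls with centre $\xi$ and radii $R/W$, $(R-\sqrt R)/W$ and $(R+\sqrt R)/W$. In this context $o(1)$ denotes a quantity that tends to $0$, uniformly in $\xi$, when we take first the upper limit in $n$ and then let $R\to\infty$. Thus $\sigma(B^\pm)=(1+o(1))\sigma(B)$.

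\begin{prop}\label{countwide}
Let the windows be wide and $F=F(B,1/2)$. Then
\[
\dim F=(1+o(1))N\sigma(B),\qquad\sup_{z\in B^-}\dist(k_z,F)^2=o(1)N.
\]
Moreover, every Bessel family satisfies $N^{-1}\sum_{z\in Z_n\setminus B^+}\|P_Fk_z\|^2=o(1)N\sigma(B)$.
\end{prop}

\begin{prop}\label{countthin}
Let the windows be thin and let $U$ be open.
\begin{itemize}
\item[(a)] If $V$ is open, $\overline V\subset U$ and $\tau>0$, then $\limsup_n\N_n(V,\tau)/N_n\le r(U)$.
\item[(b)] $\lim_{\tau\to0}\liminf_n\N_n(U,\tau)/N_n\ge r(U)$.
\end{itemize}
\end{prop}

\begin{lemma}\label{convex}
A measure satisfying \eqref{I} is dominated by an element of $\B$. A measure satisfying \eqref{S} dominates an element of $\B$. For thin windows, $\max_{\beta\in\B}\int\varphi\,d\beta=h(\varphi)$.
\end{lemma}

\begin{lemma}\label{tilt}
Let $\beta\in\B$, $\eps>0$ and $\psi_1,\dots,\psi_p\in C(M)$. There are uniformly bounded continuous functions $\varphi_n$ with $|\kappa_{\varphi_n}(\psi_i)-\int\psi_i\,d\beta|\le\eps$ for all $i$. For thin windows and every $\varphi\in C(M)$,
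\begin{equation}\label{slope}
\liminf_{R\to\infty}\liminf_{n\to\infty}\F_n(R\varphi)/R\ge h(\varphi).
\end{equation}
\end{lemma}

\begin{proof}[Proof of Theorems \ref{wide} and \ref{thin}]
\emph{Necessity for wide windows.} Take $F$ as in Proposition \ref{countwide}. If $\Z$ is interpolating, Lemma \ref{count}(a) with $Z'=Z_n\cap B^-$ gives
\[
(1-o(1))\,\#(Z_n\cap B^-)\le(1+o(1))N\sigma(B^-),
\]
so $D^+\le1$. If $\Z$ is M-Z, Lemma \ref{count}(b) with $Z'=Z_n\cap B^+$ gives
\[
\#(Z_n\cap B^+)\ge(1-o(1))N\sigma(B^+),
\]
so $D^-\ge1$. The statements on $\mu$ follow from Remark \ref{average}.

\emph{Necessity for thin windows.} We work along a subsequence with $\mu_n\to\mu$, so that $\#Z_n\lesssim N$. Take open sets with $\overline{V_0}\subset V$ and $\overline V\subset U$, and let $\eps>0$. Apply Lemma \ref{locthin} with $\delta$ so small that $w_z$ is supported in $V$ for $z\in V_0$. Let $F=F(V,\tau)$. If $f\in E\ominus F$ and $z\in V_0$, then
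\[
|\langle Pw_z,f\rangle|\le\|w_z\|\,\|1_Vf\|\le\sqrt{\tau C_{\eps,\delta}N}\,\|f\|.
\]
Choosing $\tau=\eps/C_{\eps,\delta}$, we get $\dist(k_z,F)^2\le4\eps N$ for $z\in V_0$.

For an interpolating family, Lemma \ref{count}(a) yields
\[
A\big(\#(Z_n\cap V_0)-\dim F\big)\le4\eps\,\#Z_n.
\]
For an M-Z family, Lemma \ref{count}(b), applied to $E\ominus F$ and $Z_n\setminus V_0$, yields
\[
A\big(N-\dim F-\#(Z_n\setminus V_0)\big)\le4\eps\,\#Z_n.
\]
Divide by $N$, use Proposition \ref{countthin}(a), and let $n\to\infty$ and $\eps\to0$. We obtain $\mu(V_0)\le r(U)$ and $\mu(M\setminus V_0)\ge1-r(U)$, respectively. Letting $V_0$ increase to $U$ gives \eqref{I} and \eqref{S}.

\emph{Sufficiency in both regimes.} Let $\beta\in\B$, and fix $\eps>0$ and finitely many test functions with $|\psi_i|\le1$. Lemma \ref{tilt} and Proposition \ref{select} give a Bessel family with $\det G\ge e^{-CN}$ whose measures $\mu_n$ are within $11\eps$ of $\beta$ on the test functions. By Lemma \ref{delete} it becomes interpolating after deleting at most $\eps N$ points. By Lemma \ref{add} it then becomes M-Z after adding at most $6\eps N$ points. So $\beta$ is attainable by both classes.

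If $\mu$ satisfies \eqref{I}, then $\mu=f\beta$ with $\beta\in\B$ and $0\le f\le1$, by Lemma \ref{convex}. Approximate $f$ in $L^1(\beta)$ by a continuous $g$ with $0\le g\le1$. Take an interpolating family close to $\beta$ on the functions $g\psi_i$, and keep each point $z$ independently with probability $g(z)$. The result is interpolating. By Chebyshev's inequality, with positive probability it is close to $\mu$ on the $\psi_i$.

If $\mu$ satisfies \eqref{S}, then $\mu-\beta\ge0$ for some $\beta\in\B$. Approximate $\mu-\beta$ weakly by a finite sum $\sum c_l\delta_{x_l}$, and take small balls $B_l$ around the $x_l$. Use Lemma \ref{BSS} with $v_x=N^{-1/2}k_x$ and $2\eta<\min\sigma(B_l)$. It lets us place $\lfloor c_lN\rfloor$ points in each $B_l$, one at a time, with Bessel bound $(1+\sum c_l)/\eta$. Adding them to an M-Z family close to $\beta$ gives an M-Z family close to $\mu$.

Finally, for wide windows $\sigma$ is attainable by both classes. By Remark \ref{average} there are M-Z families with $D^-\le1+\eps$ and interpolating families with $D^+\ge1-\eps$.
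\end{proof}

\begin{remark}\label{lower}
In the necessity proofs for interpolation only the bound $G\ge A$ was used.
\end{remark}

\subsection{Trace estimates}\label{traces}

\begin{proof}[Proof of Proposition \ref{countwide}]
Write $T=T(B)$. By Lemma \ref{locwide}, with $s=\sqrt R$ and $\eps$ arbitrary,
\begin{equation}\label{tail}
\int_{M\setminus B}k_z^2\,d\sigma=o(1)N,\qquad z\in B^-.
\end{equation}
Hence
\[
\tr(T-T^2)=\int_B\int_{M\setminus B}K^2\,d\sigma\,d\sigma\le o(1)N\sigma(B^-)+C_0N\sigma(B\setminus B^-)=o(1)N\sigma(B).
\]
Also $\tr T=(1+o(1))N\sigma(B)$ and $|\dim F-\tr T|\le2\tr(T-T^2)$. This proves the first claim. The second follows from \eqref{tail}, because $1-P_F\le2(1-T)$ on $E$.

Let $\Z$ be Bessel. For one fixed large $R$ we have $\|P_Fk_z\|^2\ge N/2$ on $B^-$, and so
\[
\tfrac12\#(Z_n\cap B^-)\le\frac1N\sum_{z\in Z_n}\|P_Fk_z\|^2\le A'\dim F\lesssim NW^{-m}.
\]
By covering, any ball of radius $\rho/W$ with $\rho\ge1$ contains $\lesssim N(\rho/W)^m$ points of $Z_n$.

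Now let $R$ vary again. Since $P_F\le2T$,
\[
\|P_Fk_z\|^2\le4\int_B(k_z-u_z)^2\,d\sigma+4\int_Bu_z^2\,d\sigma.
\]
By the symmetry of the kernels and the Bessel bound,
\[
\frac1N\sum_{z}\int_B(k_z-u_z)^2\,d\sigma\le A'\int_B\|k_y-u_y\|^2\,d\sigma(y)\le A'C\eps N\sigma(B).
\]
For $i\ge0$ there are $\lesssim2^{im}N\sigma(B)$ points with $2^i\sqrt R\le Wd(z,\xi)-R<2^{i+1}\sqrt R$. Each has $N^{-1}\int_Bu_z^2\,d\sigma\le C_\eps(2^i\sqrt R)^{-2m}$. Together they contribute $\lesssim C_\eps R^{-m}N\sigma(B)$. As $\eps$ is arbitrary, the last claim follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{countthin}]
Let $\Sigma$ be the set of $\zeta$ whose geodesic avoids $U$. It is compact and invariant, and $\nu(\Sigma)=1-r(U)$.

(a) Take $V'$ open with $\overline V\subset V'$ and $\overline{V'}\subset U$, and let $t_0>0$. The set of $\zeta$ with $\gamma_\zeta([-t_0,t_0])\cap\overline{V'}=\emptyset$ is an open neighbourhood of $\Sigma$. Choose a smooth $\alpha_0$ supported there, with $0\le\alpha_0\le1$ and $\alpha_0=1$ on $\Sigma$. Put
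\[
\alpha=\frac1{2t_0}\int_{-t_0}^{t_0}\alpha_0\circ\Phi^t\,dt.
\]
Then $0\le\alpha\le1$, $\alpha=1$ on $\Sigma$, $\alpha=0$ over $V'$, and $|X\alpha|\le1/t_0$. Let $\A$ be self-adjoint with symbol $\alpha$.

We estimate $(1-P)\A P$. If $\lambda_j\in I_n$ and $\dist(\lambda_k,I_n)>\delta$, then
\[
|\langle\A e_j,e_k\rangle|\le\delta^{-1}|\langle[\Lambda,\A]e_j,e_k\rangle|.
\]
For the other $k$ with $\lambda_k\notin I_n$ we use $\limsup_k\|\A e_k\|\le1$. Applying \eqref{ess} to the commutator, we find
\[
\limsup_n\frac1N\|(1-P)\A P\|_{\HS}^2\le(\delta t_0)^{-2}+\ell(\delta)=:\eta^2.
\]
Take a smooth $\chi$ supported in $V'$ and equal to $1$ on $V$. The symbol of $\chi\A$ vanishes, so $\|1_V\A P\|\to0$ by \eqref{ess}. Thus $\A_n=P\A P$ satisfies
\[
\limsup_nN^{-1}\|1_V\A_n\|_{\HS}^2\le\eta^2.
\]
For $F=F(V,\tau)$ we have $\tau\|P_F\A_n\|_{\HS}^2\le\tr(\A_nT(V)\A_n)=\|1_V\A_n\|_{\HS}^2$. Therefore
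\[
\tr\A_n\le\sqrt N\,\|P_F\A_n\|_{\HS}+(N-\dim F)\|\A_n\|
\]
gives, in the limit,
\[
\nu(\Sigma)\le\int\alpha\,d\nu\le\frac\eta{\sqrt\tau}+1-\limsup_n\frac{\dim F}N.
\]
By (T2), $\eta$ is as small as we wish if we choose first $\delta$ and then $t_0$.

(b) Suppose the claim fails. Along a subsequence there are $\tau_n\to0$ such that the projections $\Pi_n$ onto $E_n\ominus F(U,\tau_n)$ have a microlocal limit $\omega$ of mass greater than $\nu(\Sigma)$. We have $\omega\le\nu$, since $P_n-\Pi_n$ is also a projection. Moreover $\omega$ gives no mass to $S^*U$, since $N^{-1}\tr(\Pi_n1_U)\le\tau_n$.

Let $\alpha\ge0$ be smooth with compact support in $S^*U$, and consider
\[
g_n(t)=\frac1N\tr\big(\Pi_ne^{it\Lambda}\A e^{-it\Lambda}\big)\longrightarrow g(t)=\int\alpha\circ\Phi^t\,d\omega.
\]
Each $g_n$ is bounded by $\|\A\|$ and is an exponential sum with frequencies in $[-W^*,W^*]$, where $W^*=\sup W_n$. Bernstein's inequality gives $|g_n^{(k)}|\le(W^*)^k\|\A\|$, so $g$ is real analytic. It vanishes for small $|t|$, hence for all $t$. The open sets $\{\alpha\circ\Phi^t>0\}$ cover the complement of $\Sigma$. So $\omega$ is carried by $\Sigma$ and has mass at most $\nu(\Sigma)$, a contradiction.
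\end{proof}

\subsection{Technical results}\label{technical}

For wide windows Lemma \ref{convex} is trivial, and Lemma \ref{tilt} holds with $\varphi_n=0$. So we assume that the windows are thin. Note that $h$ is sublinear, $h(\varphi)\le\max\varphi$, and $h(\varphi+c)=h(\varphi)+c$. For $\varphi\ge0$,
\begin{equation}\label{cake}
h(\varphi)=\int_0^\infty r(\{\varphi>s\})\,ds,\qquad
-h(-\varphi)=\int_0^\infty\big(1-r(\{\varphi<s\})\big)\,ds.
\end{equation}

\begin{proof}[Proof of Lemma \ref{convex}]
By \eqref{cake}, $\int\varphi\,d\beta\le h(\varphi)$ for $\beta\in\B$. Given $\varphi$, the Hahn--Banach theorem provides a linear functional on $C(M)$ that is bounded above by $h$ and agrees with it at $\varphi$. It is a probability measure, because $h\le\max$. Testing it on functions between $0$ and $1_U$ shows that it lies in $\B$. This proves the formula for the maximum.

Let $\mathcal M$ be the cone of positive measures. Since $\B$ is weak-$*$ compact and convex, $\B\pm\mathcal M$ are closed and convex. If $\mu\notin\B-\mathcal M$, separation gives $\varphi\ge0$ with $\int\varphi\,d\mu>h(\varphi)$. This contradicts \eqref{I} and \eqref{cake}. If $\mu\notin\B+\mathcal M$, it gives $\varphi\ge0$ with $\int\varphi\,d\mu<-h(-\varphi)$. This contradicts \eqref{S} and \eqref{cake}.
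\end{proof}

Finding a weight by minimizing a log-determinant is a known device, see \cite{Fo}. Its derivative plays a similar role in \cite{BBW}.

\begin{proof}[Proof of Lemma \ref{tilt}]
To prove \eqref{slope} we may assume $\varphi\ge0$. Fix $0<\tau<1$. All eigenvalues of $T(e^{R\varphi})$ are at least $1$. Since $T(e^{R\varphi})\ge e^{Rs}T(\{\varphi>s\})$, at least $\N_n(\{\varphi>s\},\tau)$ of them exceed $\tau e^{Rs}$. Hence
\[
\F_n(R\varphi)\ge\log\tau+R\int_0^\infty\frac{\N_n(\{\varphi>s\},\tau)}N\,ds.
\]
Divide by $R$, let $n\to\infty$ using Fatou's lemma, and then let $R\to\infty$ and $\tau\to0$. Proposition \ref{countthin}(b), monotone convergence and \eqref{cake} give \eqref{slope}.

For $y\in\R^p$ write $\psi_y=\sum y_i\psi_i$. Both $h$ and $\varphi\mapsto\F_n(R\varphi)/R$ are $1$-Lipschitz for the uniform norm. Applying \eqref{slope} on a finite net of the unit sphere, we find $R>2$ such that, for large $n$,
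\[
\F_n(\psi_y)\ge h(\psi_y)-\frac{\eps R}2\ge\int\psi_y\,d\beta-\frac{\eps R}2\qquad(|y|=R).
\]
The smooth function
\[
y\longmapsto\F_n(\psi_y)-\int\psi_y\,d\beta+\eps\sqrt{1+|y|^2}
\]
equals $\eps$ at the origin and exceeds $\eps$ on $|y|=R$. So it has a critical point $y_n$ with $|y_n|<R$. The gradient of the last term has norm at most $\eps$, and $\varphi_n=\psi_{y_n}$ has the required property.
\end{proof}

\section{Fekete families}

\begin{defini}
A list $Z$ of $N$ points is a set of \textbf{Fekete points} with weight $\varphi\in C(M)$ if it maximizes $\det G(Z)\exp\sum_{z\in Z}\varphi(z)$. A family is \textbf{quasi-Fekete} if $\#Z_n=N_n$ and $\det G(Z_n)\ge e^{-CN_n}$ for some $C$.
\end{defini}

\subsection{Relation with interpolating families}

By Andr\'eief's identity, the mean over $M^N$ of the quantity being maximized is $N!\,N^{-N}\det T(e^\varphi)$. So Fekete points with weight $\varphi$ satisfy
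\begin{equation}\label{andreief}
\frac1N\log\det G(Z_n)+\int\varphi\,d\mu_n\ge\F_n(\varphi)-1.
\end{equation}
Since $\F_n(\varphi)\ge\min\varphi$, they are quasi-Fekete. On the other hand, $\det G\le C_0^N$ for all lists of $N$ points, by Hadamard's inequality.

Let $\mu$ be a limit distribution of a quasi-Fekete family. By Lemma \ref{delete} and Remark \ref{lower}, for every $\delta>0$ it is the sum of a measure satisfying \eqref{I} and one of mass at most $\delta$. Hence
\begin{equation}\label{inB}
\mu\in\B.
\end{equation}

\subsection{Distribution of the Fekete families}

\begin{proof}[Proof of Theorem \ref{fek}]
The statements about limit distributions are \eqref{inB}. In particular $\mu_n\to\sigma$ for wide windows.

Let the windows be thin and $\beta\in\B$. Lemma \ref{tilt} and Proposition \ref{select} give at least $(1-\eps)N$ points, distributed close to $\beta$, with $\det G\ge e^{-CN}$. If $j<N$ points have independent kernels, the squared distance from $k_x$ to their span has mean $N-j$. So some new point multiplies $\det G$ by at least $(N-j)/N$. We can thus complete the list to $N$ points, losing at most a factor $N!/N^N\ge e^{-N}$. This shows that $\beta$ is attainable.

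For the weight $s\varphi$, $s>0$, we get from \eqref{andreief}, \eqref{inB} and Lemma \ref{convex} that
\[
\frac{\liminf_n\F_n(s\varphi)-1-\log C_0}s\le\int\varphi\,d\mu^s\le h(\varphi).
\]
By \eqref{slope}, the middle term tends to $h(\varphi)$.

Finally, $h(\varphi)+h(-\varphi)$ is the mean oscillation of $\varphi$ along geodesics. No geodesic is constant, so this is positive for some coordinate $\varphi$ of a smooth embedding of $M$ in Euclidean space. Changing its sign if necessary, we have $h(\varphi)>\int\varphi\,d\sigma$. Then $\mu^s\ne\sigma$ for large $s$.
\end{proof}

\subsection{Examples of manifolds}\

\medskip\noindent\textbf{Spheres.}
Let $E_n$ be the space of spherical harmonics of degree $n$ on $\mathbb S^m$, or the sum of a fixed number of consecutive such spaces. Distinct frequencies are uniformly separated and $N_n\simeq n^{m-1}$, so the windows are thin. The measure $\nu$ is rotation invariant, and is therefore the Liouville measure.

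On $\mathbb S^2$, a random great circle meets a cap of radius $\rho\le\pi/2$ with probability $\sin\rho$. It lies within distance $\rho$ of the equator with probability $1-\cos\rho$. So a limit distribution of an interpolating family gives the open cap mass at most $\sin\rho$, whereas the normalized area of the cap is $\sin^2(\rho/2)$. A limit distribution of an M-Z family gives the closed equatorial band mass at least $1-\cos\rho$. Both bounds are optimal, by Theorem \ref{thin} and Lemma \ref{convex}.

Almost every great circle meets a given half of the equator exactly once, at a uniformly distributed point. Hence normalized length on that arc belongs to $\B$. So there are M-Z families with at most $(1+\eps)N_n$ points, all but $\eps N_n$ of which lie in a prescribed neighbourhood of the arc.

\medskip\noindent\textbf{Manifolds with few closed geodesics.}
Suppose that the closed geodesics have Liouville measure zero. By the Duistermaat--Guillemin theorem \cite{DG} and its microlocal form \cite[Section 29.1]{Ho4},
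\[
\sum_{\lambda_j\le\lambda}\langle\A e_j,e_j\rangle=c\,\overline\alpha\,\lambda^m+c_{\A}\lambda^{m-1}+o(\lambda^{m-1}),
\]
where $\overline\alpha$ is the Liouville mean of the symbol. So for any fixed $W>0$ and any $a_n\to\infty$ the windows $[a_n,a_n+W]$ are thin, and $\nu$ is the Liouville measure.

If almost every geodesic is dense, as on flat tori and in negative curvature, then $r(U)=1$ for all nonempty open $U$. Conditions \eqref{I} and \eqref{S} reduce to $\mu(M)\le1$ and $\mu(M)\ge1$. In particular, every ball contains an interpolating family with at least $(1-\eps)N_n$ points.

\medskip\noindent\textbf{Arbitrary manifolds.}
Let $a_n\to\infty$. By \eqref{weyl}, a subsequence of the measures $a_n^{1-m}\sum_j\delta_{\lambda_j-a_n}$ converges vaguely to a measure on $\R$. This measure charges every interval of length at least some $W_0(M)$. If $s_1,s_2$ are not among its countably many atoms and $s_2-s_1\ge W_0(M)$, the windows $[a_n+s_1,a_n+s_2]$ are thin along that subsequence. So on every manifold, sufficiently long windows of bounded length become thin after passing to a subsequence and moving their endpoints arbitrarily little.

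\end{document}
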